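# Weyl sums of non-generic polynomials: the Fourier–Davenport problem and the Sato–Tate law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the absolute values of the complete Weyl sums of any polynomial over a number field determine it up to sign, translation and arithmetic equivalence. We also show that, above an explicit characteristic, the sheaf of Weyl sums has special linear or symplectic monodromy whenever it is irreducible. This removes the Morse and Sidon hypotheses on critical values from a theorem of Katz.

## 1. Introduction

Let $\psi$ be a nontrivial additive character of a finite field $\mathbb F_q$ of characteristic $p$. For $f\in\mathbb F_q[x]$ put
$$W_f(a)=q^{-1/2}\sum_{x\in\mathbb F_q}\psi(af(x)).$$
We study how much these sums remember about $f$, and how they are distributed.

Let $f$ have degree $d$ over a field of characteristic $0$ or greater than $d$. We use the following terms.

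- $m_f$ is the mean of the $d-1$ critical values of $f$, counted with multiplicity.
- $f$ is *symmetric* if $f(x)+f(b-x)$ is constant for some $b$.
- $f\approx g$ (*geometric arithmetic equivalence*) means that geometric monodromy has the same permutation character on the roots of $f(x)-t$ and of $g(x)-t$. This is the relation in Davenport's classical problem, with values counted with multiplicity.
- $f$ is *2-transitive* if $(f(x)-f(y))/(x-y)$ is absolutely irreducible.

By Fried [F1], for $d\ge3$ the 2-transitive polynomials are exactly the indecomposable ones other than affine transforms of $x^d$ and, for $d\geq5$, of the Chebyshev polynomial.

### Previous results

Kowalski and Soundararajan proposed a Fourier analogue of Davenport's problem: describe the pairs $f,g$ whose Weyl sums agree, exactly or in a weaker sense (see the account in [N, §§1, 5.3]). This motivated Naccarato [N] to classify the pairs of quartics with the same critical values, which give equal sums modulo $p^2$. Over a finite field, $W_f=W_g$ says only that $f$ and $g$ take each value equally often. The substantial question is what follows from $|W_f|=|W_g|$.

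The best general result I know on distribution is due to Katz [K1, §§7.9–7.10]. He obtains special linear or symplectic monodromy when the $d-1$ critical values are distinct and satisfy no unexpected relation $v_1+v_2=v_3+v_4$. Some special families, such as binomials, are covered by other parts of [K1].

Kowalski and Soundararajan [KS] call Katz's polynomials *Sidon–Morse*, and prove that unrelated Sidon–Morse polynomials have independent sums. For other polynomials they prove a dichotomy: the fourth moment either tends to $2$, or is at least $3+o(1)$ on a set of primes of positive density [KS, Theorem 1.2].

### New results

**Theorem A.** *Let $K$ be a number field and let $f,g\in K[x]$ have degree at least $2$. Suppose that $|W_f|=|W_g|$ on all but finitely many residue fields of $K$.*

1. *We have $g\approx\pm f+c$ for some sign and some $c\in K$. Hence there is a finite extension $L/K$ such that $W_g(a)=\psi(ac)W_f(\pm a)$ on all but finitely many residue fields of $L$.*
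2. *If $K=\mathbb Q$ and $f$ is indecomposable of degree at least $3$, then $g(x)=\pm f(\alpha x+\beta)+c$ with $\alpha,\beta,c\in\mathbb Q$.*

Part 1 applies to all polynomials, including decomposable ones. It reduces the Fourier problem to the classical one, for which see [F2, CC] and the recent work [BKN]. The extension $L$ is necessary: $x^4$ and $4x^4$ satisfy the hypothesis over $\mathbb Q$, but the sign depends on $p$.

For $p>d$, let $\mathcal F_f$ be the lisse $\ell$-adic sheaf on $\mathbb G_m$ with stalks $H^1_c(\mathbb A^1,\mathcal L_{\psi(af)})(1/2)$. It has rank $d-1$ and trace function $-W_f$. With $\chi_2$ the quadratic character, put
$$\mathcal G_f=\mathcal F_{f-m_f}\otimes\mathcal L_{\chi_2}^{\otimes(d-1)}.$$

**Theorem B.** *Let $f\in\mathbb F_q[x]$ be 2-transitive of degree $d\ge3$, with $p>6^{(d-1)/2}$. The geometric monodromy group of $\mathcal G_f$ is $\mathrm{Sp}_{d-1}$ if $f$ is symmetric, and $\mathrm{SL}_{d-1}$ otherwise.*

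*If $f_1,\dots,f_r$ satisfy these hypotheses, and $f_i\not\approx\pm f_j+c$ for all $i\ne j$ and all $c$, then the group of $\bigoplus\mathcal G_{f_i}$ is the product of the individual groups.*

The hypothesis on $f$ is optimal, since $\mathcal F_f$ is geometrically reducible when $f$ is not 2-transitive.

**Corollary C (Sato–Tate law).** *Let $q\to\infty$, with $f_1,\dots,f_r$ as in Theorem B of fixed degrees $d_i$ and fixed symmetry types. For suitable $\gamma_i$ of modulus one, independent of $a$, the vectors*
$$\big(\gamma_i\,\chi_2(a)^{d_i-1}\psi(-am_{f_i})W_{f_i}(a)\big)_{i\le r},\qquad a\in\mathbb F_q^\times,$$
*converge in law to the traces of independent Haar-random matrices in $\mathrm{USp}(d_i-1)$ or $\mathrm{SU}(d_i-1)$. In particular, the mean of $|W_f|^4$ tends to $3$ if $f$ is symmetric and $d\ge5$, and to $2$ otherwise.*

For example, the generic equicritical pairs of [N] have independent sums modulo large primes.

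**Corollary D.** *Let $f$ be as in Theorem B, with $q$ large in terms of $d$. If $g\in\mathbb F_q[x]$ satisfies $2\le\deg g\le d$ and $|W_g|=|W_f|$ on $\mathbb F_q$, then $g\approx\pm f+c$. If moreover $d\notin\{7,11,13,15,21,31\}$, then $g(x)=\pm f(\alpha x+\beta)+c$ over $\mathbb F_q$.*

Only the last sentence of Corollary D uses the classification of finite simple groups.

### Method

We attach two explicit matrices $A,H$ to $f$. Proposition 3.1 shows that Hodge-theoretic maps between the families of curves $f(x)\pm f(y)=t$ come from constant matrices compatible with $A$ and $H$. Both theorems then reduce to algebra.

The pair $(A,H)$ is the normal form of the Brieskorn lattice familiar from [Sa, Du]; we prove what we need about it directly. The use of unique factorization for phase retrieval goes back to [RS].

## 2. Two matrices attached to a polynomial

Let $f\in\mathbb C[x]$ have degree $d\ge3$, and put $n=d-1$. Let $V_f$ be the space of polynomials of degree at most $d-2$. For $u\in V_f$, Euclidean division by $f'$ defines
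$$fu=f'\cdot Ru+Au,\qquad Du=(Ru)',\qquad H=d\left(D-\tfrac12\right).$$
Thus $A,D,H$ are endomorphisms of $V_f$.

A *module* will mean a representation of the free Lie algebra on two generators $A,H$. An affine change of $x$ does not change the module $V_f$. Replacing $f$ by $\pm f+c$ replaces $A$ by $\pm A+c$ and fixes $H$.

**Lemma 2.1.** *The operator $A$ is semisimple, and its eigenvalues are the critical values with their multiplicities. If $\Pi_v$ is a spectral projector of $A$, the eigenvalues of $\Pi_vD\Pi_v$ on its image are rational numbers in $(0,1)$.*

*Proof.* Identify $V_f$ with $\bigoplus_\xi\mathbb C[x]/(x-\xi)^{e-1}$, where $\xi$ runs over the critical points and $e$ is the ramification index at $\xi$. On each summand $A$ is the scalar $f(\xi)$.

If $Au=vu$, then $Du=((f-v)u/f')'$. At a critical point above $v$ we have $(f-v)/f'=(x-\xi)/e+\cdots$. So $\Pi_vD\Pi_v$ is triangular, with diagonal entries $j/e$ for $0<j<e$. ∎

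Let $\mathbb L_f$ be the local system whose fibre at $t$ is the space of functions on $f^{-1}(t)$ modulo constants.

**Lemma 2.2.** *If $\deg g=\deg f$, then $\mathrm{Hom}(V_f,V_g)=\mathrm{Hom}(\mathbb L_f,\mathbb L_g)$. Consequently $V_f$ is semisimple, it is irreducible exactly when $f$ is 2-transitive, and $V_f\cong V_g$ exactly when $f\approx g$.*

*Proof.* Let $\rho(u)$ be the class of a primitive of $u$. By interpolation, $\rho$ identifies $V_f$ with each fibre of $\mathbb L_f$. The derivative of $\rho(u)$ in $t$ is the class of $u/f'$. Division by $f'$ therefore gives
$$\nabla\rho(u)=\rho\big(D(t-A)^{-1}u\big).$$
The operator $D$ is triangular with eigenvalues $i/d$, $1\le i\le n$, so it is invertible. Expanding at $t=\infty$ shows that a constant matrix is flat exactly when it intertwines $A$ and $D$.

Now take any flat map, and represent its values by functions of sum zero. It sends a polynomial $P$ of degree at most $d-1$ to a function of $y$ that is locally a constant linear combination of the values $P(x)$ with $f(x)=g(y)$. This function is holomorphic off a finite set, locally bounded, and $O(|y|^{d-1})$. It is therefore a polynomial of degree at most $d-1$. So every flat map is constant.

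The consequences follow because $\mathbb L_f$ has finite monodromy. In particular, a submodule gives a flat subbundle, which has a flat projector. ∎

Call $f$ *normalized* if it is monic, has no $x^{d-1}$ term, and has $m_f=0$. Then $A$ and $H$ are traceless. Solve $f(x)=w^d$ near infinity:
$$x(w)=w\Big(1+\sum_{s\ge2}c_sw^{-s}\Big).$$
With $h_s=\sum_{i+j=s,\ i,j\ge1}w^{-i}w'^{-j}$, the *Grunsky coefficients* $b_{ij}=b_{ji}$ are defined by
$$\sum_{i,j\ge1}b_{ij}w^{-i}w'^{-j}=-\log\frac{x(w)-x(w')}{w-w'}=-\log\Big(1-\sum_sc_sh_s\Big).\tag{2.1}$$

**Lemma 2.3.** *For normalized $f$ there is a basis $e_1,\dots,e_n$ of $V_f$, with $e_i$ monic of degree $i-1$, such that*
$$He_i=(i-d/2)e_i,\qquad Ae_i=-\sum_{j=1}^n(i+j)b_{ij}\,e_{d-j}.$$
*Moreover $b_{dj}=0$ for all $j$.*

*Proof.* Define the Faber polynomials $P_i$ by $\log((x(w')-X)/w')=-\sum_iP_i(X)w'^{-i}$. Setting $X=x(w)$ and using (2.1) gives
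$$P_i(x(w))=w^i/i+\sum_jb_{ij}w^{-j}.$$
Hence $P_d=f/d$ and $b_{dj}=0$. Put $e_i=P_i'$. Then
$$fe_i-\tfrac idf'P_i=-\sum_j(i+j)b_{ij}\,w^{d-j-1}\frac{dw}{dx}.$$
Taking polynomial parts in $x$ gives both formulas. ∎

For the bilinear form $\langle e_i,e_j\rangle=\delta_{i+j,d}$ we have $A^*=A$ and $H^*=-H$. Hence
$$V_{-f}\cong V_f^*,\qquad e_j\mapsto e_{d-j}^*.\tag{2.2}$$

The next lemma uses Fried's difference set argument [F2]. It holds over any algebraically closed field of characteristic $0$ or greater than $d$.

**Lemma 2.4.** *If $f$ is 2-transitive, $d\ge3$ and $f\approx-f$, then $f(b-x)=-f(x)$ for some $b$.*

*Proof.* The two permutation characters have inner product $2$, so $f(x)+f(y)$ has exactly two irreducible factors. Choose one, of degree $\kappa$. Let $S\subset\{\xi:\xi^d=-1\}$ be the set of slopes of its asymptotes.

This factor vanishes at $(x(\eta w),x(\xi w))$, for $\eta\in\mu_d$, exactly when $\xi\in\eta S$. By 2-transitivity, $\lambda=|S\cap\eta S|$ is the same for all $\eta\ne1$. Counting gives
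$$\kappa(\kappa-1)=\lambda(d-1).$$
This rules out $d=2\kappa$. So the exchange of $x$ and $y$ preserves each factor, and $S=S^{-1}$.

Each $\eta\ne1$ in $\mu_d$ is thus a product of an ordered pair from $S$ in $\lambda$ ways. Hence
$$\#\{\xi\in S:\xi^2=\eta\}\equiv\lambda\pmod 2.$$

Suppose $d$ is even. Taking $\eta\in\mu_{d/2}\setminus\{1\}$ shows that $\lambda$ is even. Then $S=-S$, so $\lambda=\kappa$ and $\kappa=d$, which is absurd.

So $d$ is odd. The congruence now shows that $S$ is $\{-1\}$ or its complement. One factor is therefore $x+y-b$. ∎

## 3. The curves $f(x)\pm f(y)=t$

Fix a sign and a normalized $f$. Put $F=f(x)\pm f(y)$ and $C_t=\{F=t\}$. Let $M_f$ be the module $V_f\otimes V_{\pm f}$, with basis $e_{ij}=e_i(x)e_j(y)$. On $M_f$ put $N=H/d$, so that
$$Ne_{ij}=\frac{i+j-d}{d}\,e_{ij}.$$
Let $M_f'$ be the span of the $e_{ij}$ with $i+j\ne d$, and let $\pi$ be the coordinate projection onto it.

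The critical values of $F$ are the eigenvalues of $A$ on $M_f$. Away from them, the projective closures $\overline C_t$ are smooth of degree $d$. The spaces $H^1(\overline C_t,\mathbb C)$ form a local system $\mathbb H_f$.

For $u\in M_f$ let $\sigma(u)\in H^1(C_t,\mathbb C)$ be the class of $u\,dx\wedge dy/dF$. For $u=u_1(x)u_2(y)$ put
$$\eta=(Ru_1)u_2\,dy-u_1(Ru_2)\,dx.$$
Then $(Fu-Au)\,dx\wedge dy=dF\wedge\eta$ and $d\eta=((N+1)u)\,dx\wedge dy$. The Gelfand–Leray formula $\nabla[\eta]=[d\eta/dF]$ now gives
$$\nabla\sigma(u)=\sigma\big(N(t-A)^{-1}u\big).\tag{3.1}$$

Near infinity put $t=z^{-d}$ and $(x,y)=(X/z,Y/z)$. The family extends smoothly to $z=0$, where the fibre is the Fermat curve $X^d\pm Y^d=1$. The classes
$$z^{i+j-d}\sigma(e_{ij})\tag{3.2}$$
extend holomorphically. At $z=0$ they give the classical monomial basis of the cohomology of the affine Fermat curve. The class indexed by $(i,j)$ spans the $(i,j)$-eigenspace of $\mu_d^2$. It has type $(1,0)$ if $i+j<d$ and type $(0,1)$ if $i+j>d$.

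So $\sigma$ is an isomorphism for large $t$, and by (3.1) for every noncritical $t$. By (3.1) again, $\sigma(M_f')$ is flat, and its monodromy at infinity has no eigenvalue $1$. Its classes therefore have no residues at the punctures of $C_t$. Comparing dimensions, we see that $\sigma$ identifies $M_f'$ with the fibres of $\mathbb H_f$.

Under this identification, $H^{1,0}$ is the span $M_f^-$ of the $e_{ij}$ with $i+j<d$. This is the space of polynomials of total degree at most $d-3$.

**Proposition 3.1.** *Let $f,g$ be normalized of degree $d$. Let $\varepsilon:\mathbb H_f\to\mathbb H_g$ be a map of local systems, defined off a finite set, that preserves $H^{1,0}$ and $H^{0,1}$.*

1. *Its matrix $E:M_f'\to M_g'$ is independent of $t$. It intertwines the operators $\pi\,\omega(A,H)\,\pi$ for every noncommutative polynomial $\omega$.*
2. *If $\varepsilon$ preserves rational cohomology, then the set of $(i,j,k,l)$ with $E_{kl,ij}\ne0$ is stable under multiplication by $(\mathbb Z/d)^\times$.*

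*Proof.* **Step 1: $E(t)$ is entire.** Fix $t_0\in\mathbb C$, and put $s=t-t_0$ and $\mathcal O=\mathbb C\{s\}$. We will describe the lattice $\Lambda=\mathcal O\sigma(M_f')$ using only the local system and $H^{1,0}$.

First, $\Lambda$ is self-dual for the cup product. At each puncture, our forms have Laurent expansions in $1/x$ with coefficients in $\mathbb C[t]$. The residue formula for the cup product then shows that the Gram matrix is polynomial in $t$. The rescaling (3.2) has determinant $1$, so the Gram determinant has a nonzero limit at infinity. It is therefore a nonzero constant.

Let $L$ be Deligne's lattice of sections whose periods involve only terms $s^\alpha(\log s)^m$ with $\alpha>-1$. Its dual $L^\vee\subset L$ is defined by the condition $\alpha\ge0$.

The residue of (3.1) at $t_0$ is $N\Pi$, where $\Pi$ is the spectral projector of $A$ for $t_0$. Its nonzero eigenvalues are those of $\Pi N\Pi$. By Lemma 2.1 they have the form $\alpha_1+\alpha_2-1$ with $0<\alpha_1,\alpha_2<1$. Hence $\Lambda\subset L$, and by duality $L^\vee\subset\Lambda$.

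Let $\Phi=\mathcal O[1/s]\,\sigma(M_f^-)$ be the Lagrangian subspace of meromorphic sections of type $(1,0)$. We claim that $L\cap\Phi\subset\Lambda$. Write a nonzero element of $L\cap\Phi$ as $\phi=s^{-m}\sigma(u(s))$, with $u$ holomorphic and $u(0)\ne0$.

The curve $C_{t_0}$ is reduced of degree $d$, and $u(0)$ has degree at most $d-3$. So $u(0)$ is nonzero at some smooth point of $C_{t_0}$. Integrating near that point gives
$$i\int_{\overline C_t}\phi\wedge\bar\phi\gg|s|^{-2m}.$$
Since $\phi\in L$, Riemann's bilinear relation shows that this integral is $o(|s|^{-2})$ along a ray. So $m\le0$, which proves the claim.

Thus $\Lambda$ contains $\Lambda_1=L^\vee+(L\cap\Phi)$. Since $\Phi$ is Lagrangian and $L^\vee\subset L$,
$$\Lambda_1^\vee=L\cap(L^\vee+\Phi)=\Lambda_1.$$
Both lattices are self-dual, so $\Lambda=\Lambda_1$. The map $\varepsilon$ respects $L$, $L^\vee$ and $\Phi$. It therefore respects $\Lambda$, and $E$ is holomorphic at $t_0$.

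**Step 2: $E$ is constant.** The matrix $\widetilde E(z)$ of $\varepsilon$ in the frames (3.2) is holomorphic at $0$, and
$$E_{kl,ij}(t)=z^{k+l-i-j}\widetilde E_{kl,ij}(z).$$
Since $i+j-k-l<2d$, Step 1 gives $E=E_0+tE_1$.

Flatness says that $E'=E\Gamma_f-\Gamma_gE$, where $\Gamma=N(t-A)^{-1}$ is restricted to $M'$. Letting $t\to\infty$ gives $E_1=E_1N-NE_1$. So an entry of $E_1$ can be nonzero only when $i+j=k+l+d$.

Such an entry equals $\widetilde E_{kl,ij}(0)$. This is a coefficient from type $(0,1)$ to type $(1,0)$ on the Fermat curve, and it vanishes by continuity. Hence $E_1=0$.

**Step 3.** Expand $E\Gamma_f=\Gamma_gE$ in powers of $1/t$. Since $N$ is invertible on $M'$, the matrix $E$ intertwines $N$ and every $\pi A^m\pi$. As $N=\pi N\pi$, these operators generate all the $\pi\,\omega(A,H)\,\pi$. This proves part 1.

Since $E$ intertwines $N$, we have $E=\widetilde E(0)$. In part 2, this map is defined on the rational cohomology of the Fermat curve. The Galois group of $\mathbb Q(\mu_d)$ permutes the eigenprojectors of $\mu_d^2$ by multiplying their indices. This proves part 2. ∎

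## 4. Proof of Theorem A

Put $U=(\mathbb Z/d)^\times$ with $d\ge3$, and read the indices $1,\dots,d-1$ modulo $d$.

**Lemma 4.1.** *Let $X$ be a torsion-free abelian group generated by elements $\lambda_i,\mu_i$ for $1\le i\le d-1$. Assume that:*

- *$U$ acts on $X$ by $r\cdot\lambda_i=\lambda_{ri}$ and $r\cdot\mu_i=\mu_{ri}$;*
- *there is a homomorphism $\deg:X\to\mathbb Z$ with $\deg\lambda_i=\deg\mu_i=i$;*
- *the multisets $\{\lambda_i-\lambda_j\}$ and $\{\mu_i-\mu_j\}$ are equal.*

*Then for some $\nu\in X$, either $\mu_i=\nu+\lambda_i$ for all $i$, or $\mu_i=\nu-\lambda_{d-i}$ for all $i$.*

*Proof.* The group ring $\mathbb Z[X]$ is a unique factorization domain, with units $\pm[x]$. Put $\chi=\sum[\lambda_i]$ and $\chi'=\sum[\mu_i]$. We first prove:

*If $\chi=PQ$ and $P$ is $U$-invariant up to units, then $P$ or $Q$ is a unit.*

The factor $Q$ is also invariant up to units. Specialize $[x]\mapsto y^{\deg x}$. Since $P(1)Q(1)=d-1$, we may assume that $P(1)^2\le d-1$.

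Let $\zeta\ne1$ be a $d$-th root of unity. We have $(rP)(\zeta)=P(\zeta^r)$, so the algebraic integer $|P(\zeta)|^2$ is Galois invariant and lies in $\mathbb Z$. The same holds for $Q$. As $P(\zeta)Q(\zeta)=-1$, we get $|P(\zeta)|=1$.

The components of $\chi$ of highest and lowest degree are units, so the same is true of $P$ and $Q$. The degrees occurring in $P$ differ by at most $d-2$. By Parseval's identity on $\mu_d$, the squares of the coefficients of $P(y)$ sum to
$$\frac{P(1)^2+d-1}{d}<2.$$
So the highest and lowest components of $P$ coincide, and $P$ is a unit.

The statement applies equally to $\chi'$ and to $\bar\chi=\sum[-\lambda_i]$. Now $\gcd(\chi,\chi')$ is invariant up to units. Hence $\chi$ and $\chi'$ are associate or coprime. In the second case $\chi\bar\chi=\chi'\bar\chi'$ gives $\chi'\mid\bar\chi$, so $\chi'$ and $\bar\chi$ are associate. Matching terms by degree finishes the proof. ∎

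**Proposition 4.2.** *Let $f,g\in\mathbb C[x]$ be normalized of degree $d\ge3$. If the Jacobians of $f(x)-f(y)=t$ and $g(x)-g(y)=t$ are isogenous over $\mathbb C(t)$, then $g\approx\pm f$.*

*Proof.* The isogeny gives an invertible matrix $E$ satisfying both parts of Proposition 3.1, with the minus sign.

Let $\mathfrak l$ be the Lie algebra generated by $A,H$ on $V_f\oplus V_g$. By Lemma 2.2 it is reductive, and its centre acts semisimply. The centralizer $\mathfrak t$ of $H$ in $\mathfrak l$ consists of diagonal matrices, so it is a Cartan subalgebra.

Let $\lambda_i$ and $\mu_i$ be the weights of $\mathfrak t$ on the bases of $V_f$ and $V_g$. By (2.2), $e_{ij}\in M_f$ has weight $\lambda_i-\lambda_{d-j}$. Elements of $\mathfrak t$ are Lie polynomials in $A,H$ and commute with $\pi$, so $E$ intertwines them. Hence
$$E_{kl,ij}\ne0\ \Longrightarrow\ \lambda_i-\lambda_{d-j}=\mu_k-\mu_{d-l}.\tag{4.1}$$

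Let $X$ be the abelian group on the symbols $\lambda_i,\mu_i$ with the relations (4.1), modulo torsion. It satisfies the three hypotheses of Lemma 4.1:

- $U$ acts, by Proposition 3.1(2).
- The degree is well defined, because $E$ intertwines $H$.
- A nonzero term of $\det E$ matches the differences $\lambda_i-\lambda_j$, $i\neq j$, bijectively with the differences $\mu_k-\mu_l$, $k\neq l$.

Apply the lemma and map $X$ to $\mathfrak t^*$. There $\sum\lambda_i=\sum\mu_i=0$, so $\nu$ maps to $0$. Thus $V_g$ has the weights of $V_f$ or of $V_f^*$. Semisimple $\mathfrak l$-modules are determined by their weights, so $V_g\cong V_{\pm f}$. Lemma 2.2 gives $g\approx\pm f$. ∎

*Proof of Theorem A.* By Fourier inversion, the curves $f(x)-f(y)=t$ and $g(x)-g(y)=t$ have equally many points, for every $t$ in almost every residue field of $K$.

These values of $t$ have density one among the closed points of $\mathbb A^1_{\mathcal O_K}$. By Chebotarev's theorem for schemes [Se, Ch. 9], the compactly supported cohomologies of the two curves over $K(t)$ give the same virtual Galois representation. The parts of weight one are the first cohomology groups of the projective curves.

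The genera therefore agree, so $\deg f=\deg g=d$. By Faltings' semisimplicity and isogeny theorems over finitely generated fields [FW, Ch. VI], the Jacobians are isogenous over $K(t)$. Proposition 4.2 gives $g-m_g\approx\pm(f-m_f)$ when $d\geq3$. For $d=2$ this is automatic.

Put $c=m_g\mp m_f$ and $f_1=\pm f+c$. Let $L$ be the field of constants of the joint splitting field of $f_1(x)-t$ and $g(x)-t$. Over $L(t)$ the arithmetic permutation characters agree. So $f_1$ and $g$ take each value equally often in almost every residue field of $L$. This proves part 1.

For part 2 we use Fried's theorem [F2]: if $f_1,g\in\mathbb Q[x]$, $f_1$ is indecomposable and $g\approx f_1$, then $g(x)=f_1(\alpha x+\beta)$ with $\alpha,\beta\in\overline{\mathbb Q}$. If $f_1$ has no nontrivial affine automorphism, then $(\alpha,\beta)$ is unique, hence rational.

Otherwise $d$ is an odd prime, and after rational translations $f_1=\gamma x^d$ and $g=\gamma'x^d$. For large $p\equiv1\pmod d$, count the points of $x^d-y^d=\delta$, where $\delta\ne0$. The group $\mu_d^2$ acts freely off the axes. So the count is $2d$ modulo $d^2$ if $\delta$ is a $d$-th power, and $0$ modulo $d^2$ otherwise.

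Taking $t=\gamma$ shows that $\gamma/\gamma'$ is a $d$-th power modulo almost every prime. Since $d$ is an odd prime, it is a $d$-th power in $\mathbb Q$. ∎

## 5. The Lie algebra generated by $A$ and $H$

**Proposition 5.1.** *Let $f\in\mathbb C[x]$ be normalized and 2-transitive. Then the Lie algebra $\mathfrak g$ generated by $A,H$ on $V=V_f$ is $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$.*

By Lemma 2.2, $\mathfrak g$ is an irreducible subalgebra of $\mathfrak{sl}(V)$, so it is semisimple. The centralizer of $H$ is a Cartan subalgebra, with distinct weights $\lambda_i$ on the $e_i$. If an element of $\mathfrak g$ has a nonzero $(j,i)$ entry with $i\ne j$, then $\lambda_j-\lambda_i$ is a root.

### Two explicit elements

The algebra $\mathfrak g$ is graded by $\operatorname{ad}H$. By Lemma 2.3 it contains, and together with $H$ is generated by, the elements
$$B_s:e_i\mapsto b_{i,s-i}\,e_{i+d-s}$$
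of degree $d-s$. Terms with indices out of range are zero.

Give $e_i$ the *position* $u=i-1$. An element of degree $\pm h$, with $h>0$, has $n-h$ entries, each linking positions $u$ and $u+h$. Call $u$ a *gap* if that entry is zero.

Let $k$ be least with $c_k\ne0$. Since $f\ne x^d$, we have $2\le k\le d-1$. Formula (2.1) gives
$$b_{ij}=c_{i+j}\quad(i+j<2k),\qquad b_{i,2k-i}=b_{kk}-\tfrac12c_k^2\,|i-k|\quad(0<i<2k).$$
If $2k>d$, then $b_{d,2k-d}=0$, so $b_{kk}=\frac12c_k^2(d-k)$. We obtain three facts.

- **(a)** $B_k$ is nonzero and has no gaps.
- **(b)** If $2k>d$, then $B_{2k}$ is nonzero and has no gaps.
- **(c)** If $2k<d$, then $B_{2k}$ has $2k-1\geq3$ entries and at most two gaps. If also $b_{kk}=0$, the middle entry is its only gap.

### The algebra $\mathfrak g$ is simple

Suppose that $\mathfrak g=\mathfrak g'\oplus\mathfrak g''$ and $V=V'\otimes V''$, with both factors of dimension at least $2$. The spectra of the two components of $H$ give sets of integers $I,J$, both containing $0$, such that addition is a bijection $I\times J\to[0,n-1]$.

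Assume $1\in I$, and let $a\ge2$ be the least positive element of $J$. By de Bruijn's lemma ([dB]; see [Lo] for finite intervals), $J\subset a\mathbb Z$ and $I$ is a union of *blocks* $[ja,ja+a-1]$. In particular $d\equiv1\pmod a$.

We have $(I-I)\cap(J-J)=\{0\}$. So a homogeneous element of nonzero degree lies in $\mathfrak g'$ or in $\mathfrak g''$. Its set of non-gaps has the form $I_0+J$ or $I+J_0$ respectively. Also, the $J$-coordinate is constant on each block and differs on consecutive blocks.

Let $Z\ne0$ have degree $\pm h$ with $a\nmid h$. Then $Z\in\mathfrak g'$. Its non-gaps include some $u$ and $u+a$, so $n-h>a$. Translation by $h$ moves a block onto parts of two consecutive blocks, whereas $Z$ preserves the $J$-coordinate. Therefore
$$Z\text{ has at least }\lfloor(n-h)/a\rfloor\ge1\text{ gaps}.\tag{5.1}$$

By (a) and (5.1), $a$ divides $d-k$. Hence $k\equiv1$ and $d-2k\equiv-1\pmod a$. By (b), (c) and (5.1), we must have $2k<d$ and $\lfloor(2k-1)/a\rfloor\le2$. This forces $k=a+1$.

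The non-gaps of $B_k$ are now exactly $[0,a-1]$. So $B_k\in\mathfrak g''$ and $I=[0,a-1]$. It follows that $B_{2k}\in\mathfrak g'$ has degree $a-1$, and that its non-gaps are multiples of $a$. It thus has at least $2a-2$ gaps. By (c), we get $a=2$, $k=3$ and $d=7$.

In this last case $I=\{0,1\}$ and $J=\{0,2,4\}$. Degree $3$ does not occur in $\mathfrak g$, so $c_4=0$. The part of (2.1) of total degree $8$ is then $c_8h_8+c_3c_5h_3h_5$, and $c_8=b_{71}=0$. The entries of $B_8$ are therefore $c_3c_5\cdot(1,2,2,2,1)$.

By (5.1), $B_8=0$. But $B_8$ is the only generator of degree $-1$. All the generators thus project into a Borel subalgebra of $\mathfrak g'=\mathfrak{sl}_2$, a contradiction.

### Identifying $\mathfrak g$

By [H, Theorem 4.6.3], the nontrivial irreducible representations of simple Lie algebras with all weights of multiplicity one are the following:

- the exterior and symmetric powers for $\mathfrak{sl}_r$, and their duals;
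- the standard representations of orthogonal and symplectic algebras;
- the spin and half-spin representations;
- the third fundamental representation of $C_3$, of dimension $14$;
- the smallest representations of $G_2$, $E_6$ and $E_7$.

**Case 1: $V$ is not self-dual.** The map $Z\mapsto-Z^*$ preserves $\mathfrak g$, fixes the regular element $H$, and twists $V$ into $V^*$. So $H$ is fixed by the nontrivial diagram automorphism.

For $\mathfrak{sl}_r$, this means that $\epsilon_1+\epsilon_r=\epsilon_2+\epsilon_{r-1}$ on $H$. Then $H$ has a repeated eigenvalue on $\mathrm{Sym}^j$ for $j\ge2$ and on $\Lambda^j$ for $2\le j\le r-2$. Only the standard representation and its dual remain.

For $E_6$, the element $H$ lies in a Cartan subalgebra of $F_4$. The zero weight of $F_4$ has multiplicity $3$ in the $27$-dimensional representation, so this case is impossible.

The remaining candidate is a half-spin representation of $D_r$, with $r\ge5$ odd and $n=2^{r-1}$. Here $\epsilon_r(H)=0$. The eigenvalues $\frac12\sum_{i<r}\pm\epsilon_i(H)$ form a progression of difference $1$, so the $|\epsilon_i(H)|$ are $1,2,\dots,2^{r-2}$ in some order. The binary digits of a position record the signs, and a root changes at most two digits.

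Positions $u$ and $n-1-u$ differ in every digit, so $b_{jj}=0$ for $j\le n$. By (a), $k$ is odd, and by (b), $2k<d$. The element $B_k$ links $0$ to the even number $d-k>n/2$. Hence $d-k=n/2+2^j$ with $j\ge1$.

By (c), $B_{2k}$ links $0$ to $d-2k=2^{j+1}-1$, so $j=1$. But then $B_k$ links $2$ to $n/2+4$, and these differ in three digits. This contradiction shows that $\mathfrak g=\mathfrak{sl}_n$.

**Case 2: $V$ is self-dual.** By (2.2) and Lemmas 2.2 and 2.4, $f$ is odd. So $n$ is even, and $c_s=0$ for odd $s$. Self-duality also gives $\lambda_{d-i}=-\lambda_i$.

Since $b_{k/2,k/2}\ne0$, the weight $2\lambda_{k/2}$ is a root. A root in twice the weight lattice is a long root in type $C_r$, $r\ge1$. Besides $\mathfrak{sp}_n$, the list leaves two candidates.

The first is $\mathfrak g=\mathfrak{sl}_2$. Its only nonzero degrees are $\pm1$, so $k=d-1$. Then (b) gives $d-2=1$, and $\mathfrak g=\mathfrak{sp}_2$.

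The second is $C_3$, with $d=15$ and weights $\pm\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$. Put $a_i=2\epsilon_i(H)$, with $a_1>a_2>a_3>0$. The two largest eigenvalues of $H$ give $\sum a_i=13$ and $a_3=1$. The trace of $H^2$ gives $\sum a_i^2=91$. So the positive long roots have degrees $9,3,1$.

As $f$ is indecomposable, it is not a polynomial in $x^3$. So there is a least $s$ with $3\nmid s$ and $c_s\ne0$, and this $s$ is even and at most $14$. By (2.1), all entries of $B_s$ equal $c_s$. The middle entry gives a long root of degree $15-s$, so $s=14$.

Thus all consecutive weights differ by roots. But $\epsilon_2$ and $\epsilon_1-\epsilon_2-\epsilon_3$ take the values $3/2$ and $5/2$ on $H$, and their difference is not a root. This excludes $C_3$ and proves Proposition 5.1. ∎

**Corollary 5.2.** *If $f\in\mathbb C[x]$ is 2-transitive of degree $d\geq3$, the local system $\mathbb H_f$ of the curves $f(x)+f(y)=t$ has length at most $2$. It is irreducible if $d=3$.*

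*Proof.* Normalize $f$. By Proposition 5.1, $V\otimes V$ is a sum of pairwise nonisomorphic irreducible modules $M_\nu$. The operators $\pi\,\omega(A,H)\,\pi$ therefore form the algebra $\prod\mathrm{End}(\pi M_\nu)$.

A trivial summand is killed by $\pi$. So at most two of the $\pi M_\nu$ are nonzero, and only one if $d=3$. By Proposition 3.1, the same bound holds for $\dim\mathrm{End}(\mathbb H_f)^{0,0}$.

By Deligne's semisimplicity and fixed part theorems [D1, §4], $\mathrm{End}(\mathbb H_f)$ is a product of matrix algebras $\mathrm{Mat}_{m_i}(\mathbb C)$, graded by Hodge type. The grading is given by a derivation, which is inner. So the part of type $(0,0)$ is the centralizer of one element. Its dimension is at least $\sum m_i$, which is the length of $\mathbb H_f$. ∎

## 6. Proof of Theorem B and its corollaries

We use the following standard facts [K1, Ch. 7].

- $\mathcal F_f$ is the Fourier transform of $f_*\overline{\mathbb Q}_\ell/\overline{\mathbb Q}_\ell$, and its dual is $\mathcal F_{-f}$.
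- It is geometrically irreducible exactly when $f$ is 2-transitive. It is geometrically isomorphic to $\mathcal F_g$ exactly when $f\approx g$.
- At $0$ it is tame, and is the sum of all nontrivial characters of order dividing $d$.
- At $\infty$, wild inertia acts through the characters $\mathcal L_{\psi(va)}$, where $v$ runs over the critical values with multiplicity.

The last two facts show that $\det\mathcal G_f$ is geometrically trivial. We may assume $m_f=0$.

### Lifting to characteristic zero

Let $v_1,\dots,v_m\in\overline{\mathbb F}_p$ be the distinct critical values. Consider the integer matrix of all nontrivial relations $v_i+v_j=v_k+v_l$ among them. It has at most $d-1$ columns, and its rows have norm at most $\sqrt6$.

By Hadamard's inequality, its minors have absolute value less than $p$. Its rank is therefore unchanged modulo $p$. So the $v_i$ lift to elements $\tilde v_i$ of the Witt ring $\mathcal R$ of $\overline{\mathbb F}_p$ satisfying the same relations. This is the usual rectification argument; compare [BLR].

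We next lift $f$ to $\tilde f\in\mathcal R[x]$ with critical values $\tilde v_i$. Write $f'=\gamma\prod_{j=1}^s(x-\xi_j)^{n_j}$, and vary the $\xi_j$ and the constant term of $f$. A tangent vector corresponds injectively to a polynomial $\dot f$ of degree at most $d-1$ with $(x-\xi_j)^{n_j-1}\mid\dot f'$ for all $j$. It changes the $j$-th critical value by $\dot f(\xi_j)$.

If all these changes vanish, then $f'\mid\dot f$. So the map from our $s+1$ parameters to the $s$ critical values has a differential with kernel of dimension at most one. It is therefore smooth, and Hensel's lemma gives $\tilde f$. This lift is 2-transitive, because its reduction is.

The set $\Sigma=\{\tilde v_i+\tilde v_j\}$ injects into $\overline{\mathbb F}_p$. The projective curves $\tilde f(x)+\tilde f(y)=t$ thus form a smooth family over the complement of an étale divisor in $\mathbb P^1_{\mathcal R}$.

By the tame specialization theorem [K1, 8.17.13–8.17.14], their first cohomology has the same geometric monodromy group in both characteristics. So the conclusion of Corollary 5.2 holds for $f$.

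### The tensor square

Put $F=f(x)+f(y)$. By the Künneth formula, $\mathcal F_f^{\otimes2}$ is the restriction to $\mathbb G_m$ of the Fourier transform of $RF_!\overline{\mathbb Q}_\ell$, up to shift and twist.

The simple perverse constituents of $RF_!\overline{\mathbb Q}_\ell$ are constant, or punctual, or middle extensions of constituents of $\mathbb H_f$. The Fourier transform preserves simplicity. It sends constant objects to objects supported at $0$, and punctual objects to sheaves $\mathcal L_{\psi(ca)}$.

Hence $\mathcal F_f^{\otimes2}$ has at most two geometric constituents not of the form $\mathcal L_{\psi(ca)}$. It has at most one if $d=3$.

A constituent $\mathcal L_{\psi(ca)}$ occurs exactly when $f\approx c-f$, and then with multiplicity one. By Lemma 2.4, this happens exactly when $f$ is symmetric and $c=0$. In that case the cup product, composed with $x\mapsto b-x$, is an invariant alternating form.

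Let $G$ be the geometric monodromy group of $\mathcal G_f$. Note that $\mathcal G_f^{\otimes2}=\mathcal F_f^{\otimes2}$. We have shown:

- If $f$ is not symmetric, or $d=3$, then $\mathrm{Sym}^2$ and $\Lambda^2$ are irreducible under $G\subset\mathrm{SL}_n$.
- If $f$ is symmetric and $d\ge5$, then $G\subset\mathrm{Sp}_n$, and $\mathrm{Sym}^2$ and $\Lambda^2/\mathbf 1$ are irreducible.

Larsen's alternative [K2, Theorem 1.1.6] says that a reductive group with these properties is finite, or equal to $\mathrm{SL}_n$ or $\mathrm{Sp}_n$ respectively.

Suppose that $G$ is finite. Since $p>2n+1$, its Sylow $p$-subgroup $P$ is normal and abelian, by Feit and Thompson [FT]. As $f$ has at least two critical values, wild inertia at infinity is not scalar, so $P$ is not scalar.

The traceless part of the linear span of $P$ is then a nonzero $G$-stable space of dimension less than $n$. But every constituent of the traceless endomorphisms has dimension at least $n$. This contradiction proves the first assertion of Theorem B.

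### Independence

By the Goursat–Kolchin–Ribet criterion [K1, 1.8.2], the joint group is the full product unless, for two of the polynomials,
$$\mathcal F_g\cong\mathcal F_{\pm f}\otimes\mathcal L$$
geometrically, with $\mathcal L$ lisse of rank one. In that case $\deg f=\deg g=d$.

The local monodromy forces $\mathcal L=\mathcal L_{\psi(ca)}\otimes\mathcal L_\chi$ with $\chi$ tame. Multiplication by $\chi$ must preserve the set of nontrivial characters of order dividing $d$, so $\chi=1$. Then $g\approx\pm f+c$, which was excluded. Theorem B follows. ∎

*Proof of Corollary C.* The normalizer in $\mathrm{GL}_n$ of $G=\mathrm{SL}_n$ or $\mathrm{Sp}_n$ is $\mathbb G_m\cdot G$. After constant twists of modulus one, the arithmetic and geometric monodromy groups therefore agree.

Apply Deligne's equidistribution theorem [D2, §3.5]. Its error terms are uniform in the $f_i$, because all tensor constructions are tame at $0$ and have slopes at most $1$ at $\infty$. ∎

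*Proof of Corollary D.* By Theorem B, $\mathrm{End}\,\mathcal F_f$ is a sum of pairwise nonisomorphic geometrically irreducible sheaves. The trace function of each has correlation $1+O_d(q^{-1/2})$ with $|W_f|^2=|W_g|^2$.

By [D2], for large $q$ each of them occurs geometrically in $\mathrm{End}\,\mathcal F_g$. Comparing ranks gives $\mathrm{End}\,\mathcal F_g\cong\mathrm{End}\,\mathcal F_f$. So $g$ is 2-transitive of degree $d$.

If $g\not\approx\pm f+c$ for all $c$, Theorem B makes the mean of $|W_f|^2|W_g|^2$ equal to $1+O_d(q^{-1/2})$. But this is the mean of $|W_f|^4$, which is at least $2+O_d(q^{-1/2})$. So $g\approx\pm f+c$, where $c=m_g\mp m_f\in\mathbb F_q$.

Outside the six listed degrees, arithmetically equivalent indecomposable complex polynomials differ by an affine change of variable (Fried and Feit; see [CC]). This is a statement about branch cycles, so it also holds for tame covers, by Grothendieck's specialization theorem. The change of variable is unique because $f$ is 2-transitive. It is therefore defined over $\mathbb F_q$. ∎
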